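\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZL}{\mathcal Z^{\mathbb L}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

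\begin{document}

\title[Hecke operators and arithmetic Siegel-Weil]{Hecke operators and arithmetic Siegel-Weil in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Howard's arithmetic Siegel-Weil formula for the spherical Hecke algebra of a Hermitian plane.
We show that the Hecke algebra acts on central derivatives of Whittaker functions by the classical rule for Fourier coefficients of modular forms. This reduces the formula to the original one of Kudla-Rapoport.
No generalized representation densities are needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Howard \cite{How} has conjectured that the local arithmetic Siegel-Weil formula of \cite{KR,LZ} remains true when Hecke operators are inserted on both sides. He proved this for a pair of vectors of unit norm in a Hermitian plane, by evaluating the two sides. Here we deduce his theorem from the formula without Hecke operators.

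\subsection{The formula}
\label{ss:formula}

Let $p$ be an odd prime, let $F$ be a $p$-adic field with residue cardinality $q$ and uniformizer $\pi$, and let $F'$ be its unramified quadratic extension.
Write $V$ for the split Hermitian plane over $F'$, and $\mathbb V$ for the nonsplit one. Both forms are called $h$, and a pair of vectors $x=(x_1,x_2)$ in either space has \emph{moment matrix} $\tau(x)=(h(x_i,x_j))$.

Choose isotropic vectors $e_1,e_2\in V$ with $h(e_1,e_2)=1$. They span a self-dual lattice $\Xi$, with stabilizer $K\subset \mathrm U(V)$.
The spherical Hecke algebra $\mathcal H(V)=C_c(K\backslash \mathrm U(V)/K,\Q)$ acts by convolution on $K$-invariant Schwartz functions, with $K$ given volume $1$.
A Schwartz function $\varphi\in S(V^2)$ and a nonsingular $T\in\Herm_2(F')$ have a Whittaker function $W_T(s,\varphi)$, whose definition is recalled in \S\ref{ss:integral}.

The space $\mathbb V$ is the space of special homomorphisms for the Rapoport-Zink space $\mathcal N_2$ of signature $(1,1)$. For nonzero $x\in\mathbb V$, let $\ZL(x)$ be the class of the structure sheaf of the Kudla-Rapoport divisor $\mathcal Z(x)\subset\mathcal N_2$ in $K$-theory with supports.
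The algebra $\mathcal H(V)$ is a polynomial ring in one variable, and acts on such classes through the correspondence of Li-Rapoport-Zhang \cite{LRZ}. The class $f\ZL(x)$ is supported on $\mathcal Z(\pi^rx)$ for large $r$, so the Euler-Poincar\'e characteristic $\chi$ below is defined. Put $c(2)=(1+q^{-1})(1-q^{-2})$.

\begin{bigtheorem}[{\cite[Theorem A]{How}}]\label{thm:A}
Let $x=(x_1,x_2)$ be a basis of $\mathbb V$ with $h(x_1,x_1),h(x_2,x_2)\in\co_F^\times$, and let $T=\tau(x)$. Then all $f_1,f_2\in\mathcal H(V)$ satisfy
\[
\chi\big(f_1\ZL(x_1)\Lotimes f_2\ZL(x_2)\big)
=\frac{W_T'(0,f_1\one_\Xi\otimes f_2\one_\Xi)}{c(2)\cdot\log(q^2)} .
\]
\end{bigtheorem}

\subsection{Hecke operators and the central derivative}

Nearly all of the work in \cite{How} concerns the right-hand side. Howard builds a theory of representation densities for arbitrary compact open sets, proves a reduction formula for them, and counts points on smooth integral models. This determines $W_T(s,\one_M\otimes\one_N)$ for self-dual lattices $M$ and $N$, and the derivatives are then summed over a Bruhat-Tits tree.

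We replace all of these steps with one identity. Let $f_m^\circ$ be the characteristic function of $K\diag(\pi^m,\pi^{-m})K$. By the Cartan decomposition, the functions
\[
f_{\le a}=f_0^\circ+\cdots+f_a^\circ\qquad(a\ge0)
\]
are a $\Q$-basis of $\mathcal H(V)$.

\begin{bigtheorem}\label{thm:B}
Let $T\in\Herm_2(F')$ have diagonal entries $t_1,t_2$ and determinant of odd valuation. For all $a_1,a_2\ge0$,
\[
W_T'(0,f_{\le a_1}\one_\Xi\otimes f_{\le a_2}\one_\Xi)
=\sum_{i_1,i_2}q^{i_1+i_2}\,W'_{DTD}(0,\one_\Xi\otimes\one_\Xi),
\]
where the sum is over $0\le i_k\le\min(2a_k,\ord t_k)$, and $D=\diag(\pi^{a_1-i_1},\pi^{a_2-i_2})$.
\end{bigtheorem}

If $t_1$ and $t_2$ are units there is only one term, and it belongs to the moment matrix of $(\pi^{a_1}x_1,\pi^{a_2}x_2)$. By \cite{LRZ}, the Hecke operators have exactly this effect on the two divisors. Theorem \ref{thm:A} then follows from the formula of Kudla-Rapoport; see \S\ref{s:ASW}.

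To prove Theorem \ref{thm:B}, we view the integrand of $W_T(s,\one_\Xi\otimes\one_\Xi)$ as a function of a $2\times2$ matrix over $F$, and apply Hecke operators of $\GL_2(F)$ to its rows and columns.
The integral of the result produces the right-hand side of the theorem, and at $s=0$ the new integrand agrees with the one on the left. They differ for $s\neq0$, which could affect the derivative. The key observation is that the new integrand is still bi-invariant under $\GL_2(\co_F)$. This forces the discrepancy to come from Schwartz functions on $V^2$, and these contribute nothing because $V$ does not represent $T$.

\subsection{Earlier work}

The geometric reduction in \S\ref{ss:proofA} is the one used by Howard \cite[\S5.4]{How}. What is new here is the treatment of the analytic side.
Its ingredients have classical origins. Lemma \ref{lem:count} and the first part of Proposition \ref{prop:hecke} are a local form of Eichler's commutation relation; see Rallis \cite{Ral} for its interpretation through the Weil representation. The second part is Hecke's calculation of the effect of his operators on Fourier coefficients. Lemma \ref{lem:vanish} and the method of Lemma \ref{lem:gauss} are standard; compare \cite{Kar} and \cite[\S2.4]{How}. We include proofs of all of these.
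Whittaker functions of products of different lattices also occur at parahoric level, where Cho-He-Lee-Zhang \cite{CHLZ} study them by means of weighted representation densities.

\subsection{Notation}

The conjugation of $F'/F$ is $\sigma$. On $F'$ we normalize $\ord\pi=1$ and $|\pi|=q^{-1}$, and $\|X\|$ is the largest absolute value of an entry of a matrix $X$.
The symbol $[P]$ is $1$ if the statement $P$ is true, and $0$ if not.

Fix an unramified additive character $\psi$ of $F$, and for $b,S\in\Herm_2(F')$ put $\langle b,S\rangle=\psi(\Tr(bS))$. The lattice $L=\Herm_2(\co_{F'})$ is its own annihilator under this pairing. Haar measures give volume $1$ to $\co_{F'}$, $\Xi$, and $L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Whittaker functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we write the Whittaker function as an integral over $\Herm_2(F')$, and exhibit a supply of integrands that arise from $S(V^2)$.

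\subsection{The Whittaker integral}
\label{ss:integral}

For $b\in\Herm_2(F')$ write
\[
b=\begin{pmatrix}b_1&z\\ \sigma(z)&b_2\end{pmatrix},
\qquad
X(b)=\begin{pmatrix}1&b_2\\ b_1&\det b\end{pmatrix}\in\Mat_2(F).
\]
As $\det X(b)=-\Nm(z)$, we have $|z|\le\|X(b)\|$. Hence
\[
\|X(b)\|=\max(1,\|b\|,|\det b|)
\]
is the largest absolute value of a $2\times2$ minor of the matrix $(I_2\ \ b)$.

For $\varphi\in S(V^2)$ put
\[
\widehat\varphi(b)=\int_{V^2}\varphi(x)\,\langle b,\tau(x)\rangle\,dx .
\]
The standard Siegel-Weil section of $\varphi$ is given on the big cell of $\mathrm U(2,2)$ by $\widehat\varphi(b)\|X(b)\|^{-2s}$. The first factor comes from the Weil representation (the Weil constant is $1$ as $V$ is split), and the second from the Iwasawa decomposition. So the Whittaker function of \cite[\S12]{LZ} and \cite[\S2.5]{How} is
\begin{equation}\label{whittaker}
W_T(s,\varphi)=\int_{\Herm_2(F')}\widehat\varphi(b)\,\|X(b)\|^{-2s}\,\langle b,-T\rangle\,db .
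\end{equation}
Since $\widehat\varphi$ is bounded, the integral converges absolutely for $\mathrm{Re}(s)>2$.

\begin{lemma}\label{lem:vanish}
For nonsingular $T$, the function $W_T(s,\varphi)$ is a polynomial in $q^{-2s}$. If $\ord\det T$ is odd, it vanishes at $s=0$.
\end{lemma}

\begin{proof}
Let $W_{T,k}(s)$ be the integral \eqref{whittaker} restricted to $\pi^{-k}L$. This is a polynomial in $q^{-2s}$.
Choose an open subgroup $G\subset\GL_2(\co_{F'})$ with $\varphi(xg)=\varphi(x)$ for $g\in G$.
Both $\widehat\varphi(b)$ and $\|X(b)\|$ are invariant under $b\mapsto\sigma(g)\,b\,{}^tg$, so $W_{T,k}$ does not change as $T$ moves in its orbit $\{{}^tg\,T\sigma(g):g\in G\}$.
The orbit map is a submersion because $T$ is nonsingular, so the orbit contains a coset $T+\pi^{k_0}L$.
Averaging over this coset gives $W_{T,k}=W_{T,k_0}$ for all $k\ge k_0$. Thus $W_T(s,\varphi)=W_{T,k_0}(s)$.

At $s=0$ this is a multiple of the integral of $\varphi$ over $\{x:\tau(x)\in T+\pi^{k_0}L\}$. If $\ord\det T$ is odd that set is empty, since $-\det\tau(x)$ is a norm from $F'$ for every $x\in V^2$.
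\end{proof}

\subsection{A Gauss integral}

For $m\ge0$, let $\Xi_m$ be the self-dual lattice with basis $\pi^me_1,\pi^{-m}e_2$.

\begin{lemma}\label{lem:gauss}
If $\varphi=\one_\Xi\otimes\one_{\Xi_m}$, then $\widehat\varphi(b)=\max(\|X(b)\|,q^m|z|)^{-2}$.
\end{lemma}

\begin{proof}
Write $x_1=u_1e_1+v_1e_2$ and $x_2=\pi^mu_2e_1+\pi^{-m}v_2e_2$, with column vectors $u,v\in\co_{F'}^2$. Then
\[
\Tr(b\tau(x))=\Tr_{F'/F}\big({}^t\sigma(v)Bu\big),
\qquad
B=\begin{pmatrix}b_1&\pi^mz\\ \pi^{-m}\sigma(z)&b_2\end{pmatrix}.
\]
Integrating over $v$ leaves the volume of $\{u\in\co_{F'}^2:Bu\in\co_{F'}^2\}$. In terms of the elementary divisors $d_1,d_2$ of $B$, this volume is
\[
\max(1,|d_1|)^{-2}\max(1,|d_2|)^{-2}=\max(1,\|B\|,|\det B|)^{-2}.
\]
Now use $\det B=\det b$.
\end{proof}

The case $m=0$ says that
\begin{align}
\|X(b)\|^{-2}&=\int_{\Xi^2}\langle b,\tau(y)\rangle\,dy, \label{spherical}\\
W_S(s,\one_\Xi\otimes\one_\Xi)&=\int_{\Herm_2(F')}\|X(b)\|^{-2-2s}\langle b,-S\rangle\,db. \label{siegel}
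\end{align}
By \eqref{spherical}, the function $\|X(b)\|$ is periodic under $L$. Therefore \eqref{siegel} is zero unless $S\in L$.

Up to $F^\times$ and multiplication by $\GL_2(\co_F)$ on both sides, a nonzero $X\in\Mat_2(F)$ is equal to $\diag(1,\pi^{\delta})$, where $\pi^\infty=0$ and $\delta=\delta(X)\in\Z_{\ge0}\cup\{\infty\}$ is determined by
\[
q^{-\delta(X)}=|\det X|\,/\,\|X\|^2 .
\]

\begin{corollary}\label{cor:span}
Suppose $\rho:\Z_{\ge0}\cup\{\infty\}\to\C$ is constant outside a finite set of integers. Then there is a $\varphi\in S(V^2)$ such that, for all $b$,
\[
\widehat\varphi(b)=\rho\big(\delta(X(b))\big)\cdot\|X(b)\|^{-2}.
\]
\end{corollary}

\begin{proof}
Since $|\det X(b)|=|z|^2$, only the arguments $\delta\in\{0,2,4,\ldots,\infty\}$ occur. Lemma \ref{lem:gauss} proves the claim for $\rho_m(\delta)=\min(1,q^{\delta-2m})$. On these arguments $\rho_0=1$ and
\[
\rho_m(\delta)-q^{-2}\rho_{m-1}(\delta)=(1-q^{-2})\cdot[\delta\ge2m]\qquad(m\ge1),
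\]
so $\rho$ agrees there with a linear combination of the $\rho_m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hecke operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now compare the Hecke operators of $\mathrm U(V)$ with those of $\GL_2(F)$, and prove Theorem \ref{thm:B}.

\subsection{A lattice count}

The value of $f_{\le a}\one_\Xi$ at $x\in V$ is the number of self-dual lattices $M$ with $x\in M$ and $\pi^aM\subset\Xi$.

\begin{lemma}\label{lem:count}
For $a\ge0$ and $x\in V$,
\[
(f_{\le a}\one_\Xi)(x)=\sum_{i=0}^{2a}q^i\cdot[\ord h(x,x)\ge i]\cdot\one_\Xi(\pi^{a-i}x).
\]
\end{lemma}

\begin{proof}
Fix $\xi\in\co_{F'}^\times$ with $\sigma(\xi)=-\xi$. By the Iwasawa decomposition, the self-dual lattices are listed without repetition by
\[
M_{m,u}=\co_{F'}\,\pi^m(e_1+u\xi e_2)+\co_{F'}\,\pi^{-m}e_2,
\qquad m\in\Z,\quad u\in F/\pi^{-2m}\co_F .
\]
The condition $\pi^aM_{m,u}\subset\Xi$ means $-a\le m\le a$ and $u\in\pi^{-a-m}\co_F$. There are $1+q+\cdots+q^{2a}$ such lattices, and by duality each contains $\pi^a\Xi$. This proves the lemma for $x\in\pi^a\Xi$.

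Now let $x=y_1e_1+y_2e_2\notin\pi^a\Xi$. Both sides are unchanged by swapping $e_1$ and $e_2$, so assume $r=\ord y_1\le\ord y_2$. Then $r<a$. Write $y_2/y_1=\lambda+\mu\xi$ with $\lambda,\mu\in\co_F$, so that $h(x,x)=2\lambda\Nm(y_1)$. We have $x\in M_{m,u}$ exactly when
\[
m\le r,\qquad \lambda\in\pi^{-m-r}\co_F,\qquad u\in\mu+\pi^{-m-r}\co_F .
\]
Fix $m$ with $-a\le m\le r$, and put $i=r-m$. The second condition says $\ord h(x,x)\ge i$. The third holds for $q^i$ classes $u$, all of which lie in $\pi^{-a-m}\co_F$. As $m$ varies, $i$ runs over $0\le i\le r+a$, and these are the indices for which $\pi^{a-i}x\in\Xi$.
\end{proof}

\subsection{The Hecke sum}

Fix $a_1,a_2\ge0$, and set
\[
A=2a_1+2a_2,\qquad \varphi=f_{\le a_1}\one_\Xi\otimes f_{\le a_2}\one_\Xi .
\]
For nonzero $X\in\Mat_2(F)$ define
\[
\Psi(s,X)=q^{-A}\sum_{\alpha_1,\alpha_2}\|\alpha_1X\,{}^t\alpha_2\|^{-2-2s},
\]
where $\alpha_k$ runs over the finite set
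\[
\GL_2(\co_F)\backslash\{\alpha\in\Mat_2(\co_F):\ord\det\alpha=2a_k\}.
\]

\begin{proposition}\label{prop:hecke}
The function $\Psi$ has the following properties.
\begin{enumerate}
\item $\Psi(0,X(b))=\widehat\varphi(b)$.
\item Let $T$, $D$, and the range of $i_1,i_2$ be as in Theorem \ref{thm:B}. For $\mathrm{Re}(s)>2$,
\[
\int\Psi(s,X(b))\langle b,-T\rangle\,db
=\sum_{i_1,i_2}q^{i_1+i_2}\,q^{2(A-i_1-i_2)s}\,W_{DTD}(s,\one_\Xi\otimes\one_\Xi).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Use the representatives
\[
\alpha_k=\begin{pmatrix}\pi^{j_k}&0\\ u_k&\pi^{i_k}\end{pmatrix},
\qquad i_k,j_k\ge0,\quad i_k+j_k=2a_k,\quad u_k\in\co_F/\pi^{j_k}\co_F .
\]
Put $i=i_1+i_2$, $j=j_1+j_2=A-i$, and
\[
D=\diag(\pi^{a_1-i_1},\pi^{a_2-i_2}),\qquad U=\diag(\pi^{-j_1}u_1,\pi^{-j_2}u_2).
\]
Multiplying out gives $\alpha_1X(b)\,{}^t\alpha_2=\pi^jX(D^{-1}bD^{-1}+U)$, and so
\begin{equation}\label{unfolded}
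\Psi(s,X(b))=\sum_{i_1=0}^{2a_1}\sum_{i_2=0}^{2a_2}q^{j-i+2js}\sum_{u_1,u_2}\|X(D^{-1}bD^{-1}+U)\|^{-2-2s}.
\end{equation}
Note that $|\det D|^4=q^{2i-2j}$. If $S\in\Herm_2(F')$ satisfies $DSD\in L$, then orthogonality of characters gives
\begin{equation}\label{characters}
\sum_{u_1,u_2}\langle U,DSD\rangle=q^j\epsilon(S),
\qquad
\epsilon(S)=[\ord S_{11}\ge i_1]\cdot[\ord S_{22}\ge i_2].
\end{equation}

For (1), substitute $y=xD$ in \eqref{spherical} to get
\[
\|X(D^{-1}bD^{-1}+U)\|^{-2}
=q^{2i-2j}\int_{V^2}\one_{\Xi^2}(xD)\,\langle U,D\tau(x)D\rangle\,\langle b,\tau(x)\rangle\,dx .
\]
By \eqref{characters}, the $(i_1,i_2)$ term of \eqref{unfolded} at $s=0$ is therefore
\[
\int_{V^2}q^i\,\epsilon(\tau(x))\,\one_{\Xi^2}(xD)\,\langle b,\tau(x)\rangle\,dx .
\]
These terms add up to $\widehat\varphi(b)$ by Lemma \ref{lem:count}.

For (2), take $D^{-1}bD^{-1}+U$ as the variable of integration. By \eqref{siegel},
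\begin{multline*}
\int\|X(D^{-1}bD^{-1}+U)\|^{-2-2s}\langle b,-T\rangle\,db\\
=q^{2i-2j}\,\langle U,DTD\rangle\,W_{DTD}(s,\one_\Xi\otimes\one_\Xi).
\end{multline*}
This is zero unless $DTD\in L$, so \eqref{characters} applies again. The $(i_1,i_2)$ term of \eqref{unfolded} contributes $q^{i+2js}\epsilon(T)W_{DTD}(s,\one_\Xi\otimes\one_\Xi)$, as claimed.
\end{proof}

\subsection{The central derivative}

It remains to control the dependence of $\Psi$ on $s$.

\begin{proposition}\label{prop:expansion}
There are $\varphi_0,\ldots,\varphi_A\in S(V^2)$ such that, for all $s$ and $b$,
\[
\Psi(s,X(b))=\sum_{\nu=0}^Aq^{2\nu s}\,\widehat\varphi_\nu(b)\,\|X(b)\|^{-2s}.
\]
\end{proposition}

\begin{proof}
Both $\alpha_k$ and $\pi^{2a_k}\alpha_k^{-1}$ are integral, so $\|\alpha_1X\,{}^t\alpha_2\|=q^{-\nu}\|X\|$ for some $0\le\nu\le A$. Let $n_\nu(X)$ be the number of pairs $(\alpha_1,\alpha_2)$ giving the value $\nu$. Then
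\[
\Psi(s,X)=\sum_{\nu=0}^Aq^{2\nu s}\cdot\big(q^{2\nu-A}\,n_\nu(X)\,\|X\|^{-2}\big)\cdot\|X\|^{-2s}.
\]
The function $n_\nu$ is invariant under scaling. It is also bi-invariant under $\GL_2(\co_F)$, because right multiplication by this group permutes the cosets $\GL_2(\co_F)\alpha_k$. Hence it depends only on $\delta(X)$.
If $\delta>A$, the matrices $\alpha_1\diag(1,\pi^\delta)\,{}^t\alpha_2$ and $\alpha_1\diag(1,0)\,{}^t\alpha_2$ are congruent modulo $\pi^{A+1}$ and have norm at least $q^{-A}$, so their norms agree. Thus $n_\nu$ is constant on $A<\delta\le\infty$, and Corollary \ref{cor:span} applies to the expression in parentheses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Insert Proposition \ref{prop:expansion} into the two parts of Proposition \ref{prop:hecke}. The first gives $\widehat\varphi=\sum_\nu\widehat\varphi_\nu$, so that
\[
W_T(s,\varphi)=\sum_\nu W_T(s,\varphi_\nu).
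\]
The second gives
\[
\sum_\nu q^{2\nu s}\,W_T(s,\varphi_\nu)
=\sum_{i_1,i_2}q^{i_1+i_2}\,q^{2(A-i_1-i_2)s}\,W_{DTD}(s,\one_\Xi\otimes\one_\Xi).
\]
By Lemma \ref{lem:vanish} these identities hold for all $s$. The determinants of $T$ and $DTD$ have odd valuation, so by the same lemma every Whittaker function here vanishes at $s=0$. The powers of $q^{2s}$ therefore have no effect on first derivatives at $s=0$, and the theorem follows by differentiating.
\end{proof}

\begin{remark}
The following interpretation is not needed for the proof. The function $\Psi$ is a Hecke translate, under $\mathrm U(1,1)\times\mathrm U(1,1)$, of the spherical section of the degenerate principal series of $\mathrm U(2,2)$. At $s=0$ this representation is the sum of a piece coming from $V$ and a piece coming from $\mathbb V$, by Kudla-Sweet \cite{KS}. When a section is replaced by the standard section with the same value at $s=0$, the second piece can add a correction term to the derivative of the Whittaker function. Proposition \ref{prop:expansion} says that for $\Psi$ the second piece does not appear.
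\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arithmetic Siegel-Weil}
\label{s:ASW}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We state the two published results about $\mathcal N_2$ that we use, and combine them with Theorem \ref{thm:B}.

\subsection{Kudla-Rapoport divisors}

The first is the formula without Hecke operators. It is the two-dimensional case of \cite[Theorem 1.1(iv) and Proposition 1.2]{KR}. That paper takes $F=\Q_p$; for a statement over any $F$ see \cite[Theorem 3.4.1]{LZ}.

\begin{theorem}[Kudla-Rapoport]\label{thm:KR}
Let $(y_1,y_2)$ be a basis of $\mathbb V$ whose moment matrix $S$ lies in $L$. Put $d=\ord\det S$, and let $e$ be the largest integer with $S\in\pi^eL$. Then
\[
\chi\big(\ZL(y_1)\Lotimes\ZL(y_2)\big)
=\frac12\sum_{j=0}^eq^j(d+1-2j)
=\frac{W_S'(0,\one_\Xi\otimes\one_\Xi)}{c(2)\cdot\log(q^2)} .
\]
\end{theorem}

The second describes the Hecke translates of the divisor of a vector of unit norm. It is \cite[Proposition 7.4.2 and (7.4.6)]{LRZ}, which we quote in the numerical form used in \cite[\S5.4]{How}.

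\begin{proposition}[Li-Rapoport-Zhang]\label{prop:LRZ}
Let $x,y\in\mathbb V$ be linearly independent, with $h(x,x)\in\co_F^\times$. For $m\ge1$ and any class $\mathcal C\in K_0^{\mathcal Z(y)}(\mathcal N_2)$,
\[
\chi\big(f_m^\circ\ZL(x)\Lotimes\mathcal C\big)
=\chi\big(\ZL(\pi^mx)\Lotimes\mathcal C\big)-\chi\big(\ZL(\pi^{m-1}x)\Lotimes\mathcal C\big).
\]
\end{proposition}

\subsection{Proof of the formula}
\label{ss:proofA}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By bilinearity it is enough to treat $f_k=f_{\le a_k}$.
Summing Proposition \ref{prop:LRZ} over $m$ shows that $f_{\le a}\ZL(x)$ and $\ZL(\pi^ax)$ have the same intersection number with $\mathcal C$. Apply this first to $x_1$ with $\mathcal C=f_{\le a_2}\ZL(x_2)$, and then to $x_2$ with $\mathcal C=\ZL(\pi^{a_1}x_1)$. We obtain
\[
\chi\big(f_{\le a_1}\ZL(x_1)\Lotimes f_{\le a_2}\ZL(x_2)\big)
=\chi\big(\ZL(\pi^{a_1}x_1)\Lotimes\ZL(\pi^{a_2}x_2)\big).
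\]
As $\mathbb V$ is nonsplit, $\ord\det T$ is odd. Since the diagonal entries of $T$ are units, this forces $T\in L$. By Theorem \ref{thm:KR}, the right-hand side is
\[
\frac{W'_{DTD}(0,\one_\Xi\otimes\one_\Xi)}{c(2)\cdot\log(q^2)},
\qquad D=\diag(\pi^{a_1},\pi^{a_2}).
\]
The numerator is $W_T'(0,f_{\le a_1}\one_\Xi\otimes f_{\le a_2}\one_\Xi)$ by Theorem \ref{thm:B}, in which only $i_1=i_2=0$ occurs.
\end{proof}

\subsection{The classical density}

The proof is now complete. For the reader's convenience we also verify the second equality of Theorem \ref{thm:KR}, which Kudla-Rapoport obtain from a formula of Nagaoka \cite{Nag}. With this, the only results quoted in the proof are the two geometric ones on which \cite{How} also relies.

Put $w=q^{-2-2s}$, so that $\|X(b)\|^{-2-2s}=(1-w)\sum_{k\ge0}w^k\,[\|X(b)\|\le q^k]$. The condition in brackets says that $B=\pi^kb$ lies in $L$ and that $\pi^k$ divides $\det B$. Detecting the divisibility by characters turns \eqref{siegel} into
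\[
(1-w)\sum_{k\ge0}(w/q)^k\sum_{u\in\co_F/\pi^k}\ \sum_{B\in L/\pi^kL}\psi\big(\pi^{-k}(u\det B-\Tr(BS))\big).
\]
Write $k=i+j$ and $u=\pi^jv$ with $v\in(\co_F/\pi^i)^\times$. The sum over $B$ vanishes unless $S=\pi^jS_0$ with $S_0\in L$. In that case completing the square gives
\[
q^{4j}\cdot q^i(-q)^i\cdot\psi(-\pi^{-i}v^{-1}\det S_0),
\]
where $q^i$ and $(-q)^i$ are the Gauss sums modulo $\pi^i$ of the forms $vb_1b_2$ and $-v\Nm(z)$.
The sum of the last factor over $v$ is the Ramanujan sum
\[
q^i\,[i\le d-2j]-q^{i-1}\,[1\le i\le d-2j+1].
\]
Summing over $i$ and $j$ yields
\[
W_S(s,\one_\Xi\otimes\one_\Xi)
=(1-q^{-2-2s})(1+q^{-1-2s})\sum_{j=0}^eq^{j(1-2s)}\sum_{\ell=0}^{d-2j}(-q^{-2s})^\ell .
\]
As $d$ is odd, the inner sum vanishes at $s=0$, with derivative $\frac12(d+1-2j)\log(q^2)$. This is the required equality.

\begin{thebibliography}{CHLZ26}

\bibitem[CHLZ26]{CHLZ}
S.~Cho, Q.~He, C.-h.~Lee, and Z.~Zhang,
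\emph{Arithmetic Siegel-Weil formulas for unitary Shimura varieties with Iwahori levels},
arXiv:2611.32570 (2026).

\bibitem[How26]{How}
B.~Howard,
\emph{Arithmetic Siegel-Weil for the spherical Hecke algebra},
arXiv:2609.13435 (2026).

\bibitem[Kar79]{Kar}
M.~Karel,
\emph{Functional equations of Whittaker functions on $p$-adic groups},
Amer. J. Math. \textbf{101} (1979), 1303--1325.

\bibitem[KR11]{KR}
S.~Kudla and M.~Rapoport,
\emph{Special cycles on unitary Shimura varieties I. Unramified local theory},
Invent. Math. \textbf{184} (2011), 629--682.

\bibitem[KS97]{KS}
S.~Kudla and W.~J. Sweet, Jr.,
\emph{Degenerate principal series representations for $\mathrm U(n,n)$},
Israel J. Math. \textbf{98} (1997), 253--306.

\bibitem[LRZ24]{LRZ}
C.~Li, M.~Rapoport, and W.~Zhang,
\emph{Arithmetic fundamental lemma for the spherical Hecke algebra},
Manuscripta Math. (2024), doi:10.1007/s00229-024-01572-0.

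\bibitem[LZ22]{LZ}
C.~Li and W.~Zhang,
\emph{Kudla-Rapoport cycles and derivatives of local densities},
J. Amer. Math. Soc. \textbf{35} (2022), 705--797.

\bibitem[Nag89]{Nag}
S.~Nagaoka,
\emph{An explicit formula for Siegel series},
Abh. Math. Sem. Univ. Hamburg \textbf{59} (1989), 235--262.

\bibitem[Ral82]{Ral}
S.~Rallis,
\emph{Langlands' functoriality and the Weil representation},
Amer. J. Math. \textbf{104} (1982), 469--515.

\end{thebibliography}

\end{document}
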